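\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\HH}{{\bf H}^2_{\mathbb C}}
\newcommand{\HB}{\overline{\bf H}{}^2_{\mathbb C}}
\newcommand{\PU}{\mathbf{PU}(2,1)}

\begin{document}

\title[The orbifold at infinity of Granier's group]{Six mirrors and the spherical CR uniformization of a chain-link orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma<\PU$ be the image of Granier's representation of the polygon-group $G_{6,3}$. Ma and Xie proved that its 3-orbifold at infinity is hyperbolic, and is the 3-sphere with cone angle $2\pi/3$ along the chain link $C(6,-2)$. We give a short proof which uses no Dirichlet domain and no computer. Three elementary inequalities show that the compactified quotient of $\HH$ by $\Gamma$ is homeomorphic to the closed ball itself, singular along the mirrors of the six generators. The chain link is the boundary of these mirrors.
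\end{abstract}

\maketitle

\section{Introduction}

The group $\PU$ acts on the complex hyperbolic plane $\HH$ and on its boundary $\mathbb S^3$. A \emph{spherical CR-structure} is a geometric structure modeled on the second action. If $\Gamma<\PU$ is discrete, with set of discontinuity $\Omega\subset\mathbb S^3$, then the \emph{3-orbifold at infinity} $\Omega/\Gamma$ carries such a structure, which is then called \emph{uniformizable}.

Many of the known hyperbolic examples come from triangle groups. Schwartz obtained the Whitehead link complement \cite{Sch01} and the first closed example \cite{Sch03} in this way. Recent work treats an infinite sequence of Dehn fillings \cite{MX26} and some chain link complements \cite{QA}.

A different source is the polygon-group
$$G_{6,3}=\langle a_0,\dots,a_5\mid a_j^3=[a_j,a_{j+1}]=id,\ j\in\mathbb Z/6\mathbb Z\rangle,$$
whose Gromov boundary is the Menger curve. Granier \cite{Granier} found a faithful convex cocompact representation $\rho:G_{6,3}\to\PU$. From now on $\Gamma=\rho(G_{6,3})$. Kapovich \cite[Conjecture 10.6]{Kapovich} conjectured that the limit set of $\Gamma$ is unknotted and that $\Omega/\Gamma$ is hyperbolic. Ma and Xie settled the second assertion.

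\begin{thm}[Ma--Xie \cite{MX}]\label{thm:main}
The quotient $\mathcal O=\Omega/\Gamma$ is a closed hyperbolic 3-orbifold. Its underlying space is $\mathbb S^3$, and its singular locus is the chain link $C(6,-2)$, with local group $\mathbb Z_3$ along each component.
\end{thm}

Their proof starts from Granier's Dirichlet domain, which has 24 faces. They find a meridian disk of its ideal boundary by Gr\"obner basis calculations, derive a presentation of $\pi_1(\mathcal O)$, match it with that of the link orbifold using Magma, and appeal to the Poincar\'e conjecture.

We replace all of these steps by a direct homeomorphism. The generator $\gamma_j=\rho(a_j)$ is a complex reflection of order three. Let $C_j$ be its mirror in the closed ball $\HB=\HH\cup\mathbb S^3$.

\begin{thm}\label{thm:ball}
The group $\Gamma$ is discrete, and there is a homeomorphism
$$\Phi:\HB\longrightarrow(\HH\cup\Omega)/\Gamma$$
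which takes $\mathbb S^3$ onto $\Omega/\Gamma$ and $C_0\cup\dots\cup C_5$ onto the singular locus. The local group is $\mathbb Z_3\times\mathbb Z_3$ at the six interior points $C_j\cap C_{j+1}$, and $\mathbb Z_3$ at all other points of the mirrors.
\end{thm}

The map $\Phi$ compresses the full angle around each mirror to $2\pi/3$. We arrange that the compressions around non-adjacent mirrors have disjoint supports, and that those around adjacent mirrors act on two separate coordinates where their supports meet. The only estimate needed is Lemma \ref{lem:estimate}. From \cite{Granier} and \cite{MX} we use just the definition of $\rho$.

Some of the ideas are borrowed. Proving discreteness by building a complete geometric orbifold is Thurston's approach to Poincar\'e's polyhedron theorem \cite[Chapter 13]{Thurston}. The boundary of a complexified line arrangement is a link of a divide in the sense of A'Campo \cite{AC}, and our coordinates on $\mathbb S^3$ come from that theory. As in \cite{MX}, where the suggestion is credited to a referee, hyperbolicity is deduced from the orbifold theorem. A short argument replaces the use made there of Dunbar's classification.

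\medskip
\textbf{Outline of the paper}: Section \ref{sec:background} states the standard results we quote, and Section \ref{sec:rep} describes $\Gamma$. Section \ref{sec:wedges} contains the estimate, and Section \ref{sec:quotient} the proof of Theorem \ref{thm:ball}. In Section \ref{sec:infinity} we identify the link and prove Theorem \ref{thm:main}.

\section{Background}\label{sec:background}

\subsection{The ball model}
Equip $\mathbb C^3$ with the form $\langle Z,W\rangle=-Z_0\overline{W_0}+Z_1\overline{W_1}+Z_2\overline{W_2}$. Then $\HH$ and $\HB$ are the sets of negative and of non-positive lines. Setting $Z_0=1$ identifies them with the open and closed unit balls of $\mathbb C^2$, with center $o$. The complex hyperbolic metric dominates the Euclidean one. A negative vector is orthogonal to no point of $\HB$.

The limit set $\Lambda$ of a discrete group is the set of accumulation points of the orbit of $o$, and $\Omega=\mathbb S^3-\Lambda$. The group acts properly discontinuously on $\HH\cup\Omega$, so the quotient is Hausdorff; see \cite{Kapovich}.

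\subsection{Geometric orbifolds}
Let $G$ be any subgroup of $\PU$. An \emph{$(\HH,G)$-orbifold} is a Hausdorff space with an atlas of homeomorphisms onto open subsets of quotients $\HH/G_i$, where $G_i<G$ is finite, such that the changes of charts lift locally to elements of $G$. The charts induce a length metric.

\begin{thm}[{Thurston \cite[\S13.3]{Thurston}; see also \cite{MM}, \cite[Chapter III.$\mathcal G$]{BH}}]\label{thm:develop}
Let $Q$ be a connected, metrically complete $(\HH,G)$-orbifold. Then its holonomy group $G'<G$ is discrete, and the developing map induces an isomorphism of $(\HH,G)$-orbifolds $Q\to\HH/G'$.
\end{thm}

We also need the orbifold theorem.

\begin{thm}[{\cite[Corollary 1.2]{BLP}}]\label{thm:orbifold}
A closed, connected, orientable, irreducible, topologically atoroidal 3-orbifold with non-empty singular locus has a metric of constant curvature or is Seifert fibered.
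\end{thm}

\subsection{Chain links}\label{sub:chain}
The link $C(p,0)$ is the closed unknotted chain of $p$ rings given by the standard alternating diagram with $2p$ crossings. The link $C(p,s)$ is obtained by inserting $|s|$ half twists between the two strands of one ring. The sign of $s$ is positive if the diagram remains alternating, and negative otherwise. As in \cite{MX}, we do not distinguish a link from its mirror image.

\begin{thm}[{Neumann--Reid \cite[Theorem 5.1]{NR}}]\label{thm:NR}
The complement of $C(p,s)$ has a complete hyperbolic metric of finite volume if and only if $\{|p+s|,|s|\}\not\subset\{0,1,2\}$.
\end{thm}

\section{The group and its vertex coordinates}\label{sec:rep}

Indices are taken modulo 6. Put $\alpha_j=(2j+1)\pi/6$ and
$$x_j=\Big(\sqrt3,\ \sqrt2\cos\frac{j\pi}3,\ \sqrt2\sin\frac{j\pi}3\Big),\qquad e_j=\big(1,\ \sqrt2\cos\alpha_j,\ \sqrt2\sin\alpha_j\big).$$
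The vectors $x_j$ have square norm $-1$. They represent the vertices of a regular right-angled hexagon $\mathcal P$ in the real plane, centered at $o$. The vector $e_j$ is a unit polar vector of the side $[x_j,x_{j+1}]$. For $k=j,j+1,\dots,j+5$ we have, in this order,
\begin{equation}\label{eq:gram}
\begin{aligned}
\langle e_j,e_k\rangle&=1,\ 0,\ -2,\ -3,\ -2,\ 0,\\
\langle x_{j+1},e_k\rangle&=0,\ 0,\ -\sqrt3,\ -2\sqrt3,\ -2\sqrt3,\ -\sqrt3.
\end{aligned}
\end{equation}
Define
$$R_j^t(Z)=Z+(e^{it}-1)\langle Z,e_j\rangle e_j .$$
Granier's representation is given by $\rho(a_j)=\gamma_j=R_j^{2\pi/3}$.

Consider the linear forms
$$\ell_j(Z)=-\langle Z,e_j\rangle,\qquad f_j^+(Z)=-\langle Z,x_{j+1}\rangle,\qquad f_j^-(Z)=-\langle Z,x_j\rangle .$$
The mirror $C_j$ is the zero set of $\ell_j$ in $\HB$. The rotation $R_j^t$ multiplies $\ell_j$ by $e^{it}$ and preserves $\ell_{j\pm1}$ and $f_j^\pm$. The quotients $z_j^\pm=\ell_j/f_j^\pm$ are continuous functions on $\HB$.

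The basis $x_{j+1},e_j,e_{j+1}$ is orthonormal. Hence every point of $\HB$ has a unique lift
$$Z=x_{j+1}-ze_j-we_{j+1},\qquad |z|^2+|w|^2\le1 .$$
We call $(z,w)=(z_j^+,z_{j+1}^-)$ the \emph{vertex coordinates} at $x_{j+1}$. In these coordinates $R_j^t$ rotates $z$ and $R_{j+1}^t$ rotates $w$. By \eqref{eq:gram}, for this lift
\begin{equation}\label{eq:forms}
\begin{aligned}
\ell_j&=z,&\quad \ell_{j+2}&=\sqrt3-2z,&\quad \ell_{j+3}&=2\sqrt3-3z-2w,\\
\ell_{j+1}&=w,& \ell_{j-1}&=\sqrt3-2w,& \ell_{j+4}&=2\sqrt3-2z-3w.
\end{aligned}
\end{equation}

\section{Wedges around the mirrors}\label{sec:wedges}

For $0\le\delta<\pi/3$, let $\Sigma_\delta\subset\mathbb C$ be the complement of the open sector $\{\zeta\ne0:|\arg\zeta|<\pi/3-\delta\}$. Define the open set
$$N_j(\delta)=\{Z\in\HB:\ (1+\delta)|\ell_j|<|\ell_k|\ \text{ for }k=j+2,\,j+3,\,j+4\}.$$

\begin{lem}\label{lem:estimate}
There is $\delta\in(0,\pi/3)$ with the following property. If $Z\in\HB$ satisfies
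$$z_j^{\pm}\in\Sigma_\delta\qquad\text{and}\qquad|\ell_{j\pm1}|\le(1+\delta)|\ell_{j\mp1}|$$
for some $j$ and one choice of sign, then $Z\in N_j(\delta)$.
\end{lem}

\begin{proof}
The points violating the statement form compact sets, which decrease as $\delta\downarrow0$ to the corresponding set for $\delta=0$. So it suffices to prove the statement for $\delta=0$. By the reflection of $\mathcal P$ preserving its $j$-th side, we may take the upper sign.

Use \eqref{eq:forms}, and put $r=|z|$, $s=|w|$. The two hypotheses read
$$\operatorname{Re}z\le r/2,\qquad |2-\sqrt3w|\ge1,$$
the second because $|\sqrt3-2w|^2-|w|^2=|2-\sqrt3w|^2-1$. For $a,b>0$, the first gives
$$|a-bz|^2\ge a^2-abr+b^2r^2\ge\tfrac34a^2 .$$
Therefore $|\ell_{j+2}|\ge3/2>r$. Also $|\ell_{j+3}|\ge3-2s>r$, since $r+2s\le\sqrt5$.

It remains to treat $\ell_{j+4}$. If $r<1/\sqrt3$, the second hypothesis gives $|\ell_{j+4}|\ge\sqrt3-2r>r$. If $r\ge1/\sqrt3$, then
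$$|2\sqrt3-2z|^2\ \ge\ 12-4\sqrt3r+4r^2\ \ge\ 12-8r^2\ \ge\ 4r^2+12s^2\ \ge\ (r+3s)^2 .$$
Equality in the last three steps would require $r^2=1/3$, $r^2+s^2=1$ and $r=s$, which is impossible. Hence $|\ell_{j+4}|\ge|2\sqrt3-2z|-3s>r$.
\end{proof}

Fix this $\delta$, and write $\Sigma=\Sigma_\delta$, $N_j=N_j(\delta)$ and $\kappa=1+\delta$. The arguments of $z_j^+$ and $z_j^-$ are two angle functions around $C_j$, each adapted to one end of the $j$-th side. We interpolate between them.

Choose a continuous function $\lambda:[0,\infty]\to[0,1]$ equal to $1$ on $[0,1/\kappa]$ and to $0$ on $[\kappa,\infty]$. Put
$$\lambda_j=\lambda\Big(\frac{|\ell_{j+1}|}{|\ell_{j-1}|}\Big),\qquad u_j=\frac{\ell_j}{\lambda_jf_j^++(1-\lambda_j)f_j^-},\qquad X_j=u_j^{-1}(\Sigma).$$
By \eqref{eq:forms}, $\ell_{j+1}$ and $\ell_{j-1}$ have no common zero in $\HB$. The denominator of $u_j$ is the product of $Z$ with a negative vector, so it does not vanish. Thus $u_j:\HB\to\mathbb C$ is continuous, its zero set is $C_j$, and
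\begin{equation}\label{eq:equiv}
u_j(R_j^tZ)=e^{it}u_j(Z).
\end{equation}
The \emph{wedge} $X_j$ is closed and contains $C_j$.

\begin{prop}\label{prop:wedges}
\begin{enumerate}
\item $X_j\subset N_j$.
\item $N_j\cap N_k=\emptyset$ for $k=j+2,j+3,j+4$.
\item On $N_j\cap N_{j+1}$, the pair $(u_j,u_{j+1})$ equals the vertex coordinates at $x_{j+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $Z\in X_j$. If $Z\in C_j$, Lemma \ref{lem:estimate} applies with one of the two signs. Otherwise
$$\frac1{u_j}=\frac{\lambda_j}{z_j^+}+\frac{1-\lambda_j}{z_j^-}.$$
The sector $\mathbb C-\Sigma$ is convex and invariant under $\zeta\mapsto1/\zeta$. So one of $z_j^\pm$ lies in $\Sigma$ and has positive weight in this formula. Positivity of that weight implies $|\ell_{j\pm1}|\le\kappa|\ell_{j\mp1}|$, with the same sign. Again Lemma \ref{lem:estimate} applies.

(2) A common point would satisfy $|\ell_j|<|\ell_k|<|\ell_j|$.

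(3) On $N_{j+1}$ we have $\kappa|\ell_{j+1}|<|\ell_{j-1}|$, so $\lambda_j=1$ and $u_j=z_j^+$. On $N_j$ we have $\kappa|\ell_j|<|\ell_{j+2}|$, so $\lambda_{j+1}=0$ and $u_{j+1}=z_{j+1}^-$.
\end{proof}

\section{The quotient of the ball}\label{sec:quotient}

\subsection{An orbifold atlas}
Let $I$ range over the sets $\emptyset$, $\{j\}$ and $\{j,j+1\}$. Let $\Gamma_I\cong\mathbb Z_3^{|I|}$ be the group generated by the $\gamma_j$ with $j\in I$. Define the open sets
$$U_I=\{Z\in\HB:\ Z\in N_j\text{ for }j\in I,\ \ Z\notin X_k\text{ for }k\notin I\}.$$
By Proposition \ref{prop:wedges}(1) and (2), each point $Z$ lies in $U_I$ for $I=\{j:Z\in X_j\}$. So these sets cover $\HB$. Clearly $U_I\cap U_J\subset U_{I\cap J}$.

Choose an increasing homeomorphism $\chi:\mathbb R\to\mathbb R$ such that
$$\chi(\theta)=\theta\ \text{ for }|\theta|\le\pi/3-\delta,\qquad \chi(\theta+2\pi)=\chi(\theta)+2\pi/3 .$$
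This is possible because $\delta>0$. Define $\phi_I:U_I\to\HB/\Gamma_I$ by
\begin{equation}\label{eq:chart}
\phi_I(Z)=\Gamma_I\cdot\Big(\prod_{j\in I}R_j^{\chi(\theta_j)-\theta_j}\Big)Z,\qquad\theta_j=\arg u_j(Z).
\end{equation}
The factors commute. Adding $2\pi$ to $\theta_j$ moves the point by $\gamma_j$. If $u_j(Z)=0$, the $j$-th factor fixes $Z$, and any value of $\theta_j$ may be used. So $\phi_I$ is well defined.

\begin{lem}\label{lem:atlas}
Each $\phi_I$ is a homeomorphism onto an open subset of $\HB/\Gamma_I$. If $I\subset J$, then on $U_I\cap U_J$ the map $\phi_J$ is $\phi_I$ followed by the projection $\HB/\Gamma_I\to\HB/\Gamma_J$.
\end{lem}

\begin{proof}
The map $\phi_\emptyset$ is the inclusion. For $I=\{j\}$, formula \eqref{eq:chart} defines a homeomorphism of all of $\HB$ onto $\HB/\Gamma_I$. Indeed, by \eqref{eq:equiv} its inverse is induced by the $\gamma_j$-invariant map $Z\mapsto R_j^{\chi^{-1}(\theta_j)-\theta_j}Z$. Both maps are continuous along $C_j$, because the circle action $R_j^t$ fixes $C_j$ pointwise.

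For $I=\{j,j+1\}$, Proposition \ref{prop:wedges}(3) shows that $\phi_I$ is the restriction of the map given in vertex coordinates by
$$(re^{i\theta},se^{i\theta'})\longmapsto\Gamma_I\cdot(re^{i\chi(\theta)},se^{i\chi(\theta')}).$$
This is also a homeomorphism of $\HB$ onto $\HB/\Gamma_I$.

Finally, if $Z\in U_I$ and $k\in J-I$, then $Z\notin X_k$. We may take $|\theta_k|<\pi/3-\delta$, and the $k$-th factor of $\phi_J$ is the identity.
\end{proof}

On $U_I\cap U_J$, both $\phi_I$ and $\phi_J$ are projections of $\phi_{I\cap J}$. So the changes of charts lift locally to the identity, up to elements of $\Gamma_I$ and $\Gamma_J$. This has two consequences. First, the $\phi_I$ make the open ball into an $(\HH,\Gamma)$-orbifold $Q$. Second, they fit together to a continuous open map
$$\Phi:\HB\longrightarrow\HB/\Gamma .$$
Let $W_I\subset\HB$ be the open set which is the preimage of $\phi_I(U_I)$.

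\begin{prop}\label{prop:interior}
The group $\Gamma$ is discrete, and $\Phi$ restricts to an isomorphism $Q\to\HH/\Gamma$.
\end{prop}

\begin{proof}
Cover $\HB$ by compact sets $K_I\subset U_I$. The preimage of $\phi_I(K_I)$ is a compact subset of $W_I$. Choose $\varepsilon>0$ smaller than its Euclidean distance from $\HB-W_I$, for every $I$. Since the complex hyperbolic metric dominates the Euclidean one, each point of $Q$ is represented in some chart by the center of a closed complex hyperbolic $\varepsilon$-ball contained in $W_I$. Hence all closed $\varepsilon/2$-balls of $Q$ are compact, and $Q$ is complete.

Develop $Q$ starting from the chart $\phi_\emptyset$ at $o$. Every $u_k$ is real and positive on $\mathcal P-C_k$. So the interior of $\mathcal P$ lies in $U_\emptyset$, and the midpoint of its $j$-th side lies in $U_{\{j\}}$. Consider the loop which runs in $\mathcal P$ from $o$ to a point $Z$ near this midpoint, follows the circle $R_j^tZ$ for $0\le t\le2\pi$, and returns. The circle develops to $R_j^{\chi(t)}Z$, which ends at $\gamma_jZ$. So the loop has holonomy $\gamma_j$, and the holonomy group is all of $\Gamma$.

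By Theorem \ref{thm:develop}, $\Gamma$ is discrete and the developing map induces an isomorphism $Q\to\HH/\Gamma$. Locally the developing map is a lift of a chart followed by an element of $\Gamma$. So this isomorphism is $\Phi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ball}}
The charts preserve both the open ball and its boundary. Injectivity of $\Phi$ on the open ball therefore gives:
\begin{equation}\label{eq:star}
\text{two points of $W_I\cap\HH$ in one $\Gamma$-orbit lie in one $\Gamma_I$-orbit.}
\end{equation}
In particular, the open set $W_I$ contains only finitely many points of $\Gamma o$, so it misses $\Lambda$. Thus $\Phi$ takes values in the Hausdorff space $(\HH\cup\Omega)/\Gamma$.

The image of $\Phi$ is compact and contains the dense subset $\HH/\Gamma$, so $\Phi$ is onto. Suppose that two distinct points have the same image. Since $\Phi$ is open, disjoint neighborhoods of these points have images which overlap in a non-empty open set. This set meets $\HH/\Gamma$, contradicting Proposition \ref{prop:interior}. So $\Phi$ is a homeomorphism.

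Now let $g\in\Gamma$ fix a point $y\in W_I$. Choose $y'\in W_I\cap\HH$ with trivial stabilizer, so close to $y$ that $gy'\in W_I$. Then $g\in\Gamma_I$ by \eqref{eq:star}. So the local group at $\Phi(Z)$, for $Z\in U_I$, is the stabilizer in $\Gamma_I$ of a representative of $\phi_I(Z)$. In vertex coordinates we see that it is generated by the $\gamma_j$ with $j\in I$ and $Z\in C_j$. The condition $j\in I$ is automatic, as $C_j\subset X_j$. By Proposition \ref{prop:wedges}, distinct mirrors meet only if they are adjacent, and then they meet at a vertex of $\mathcal P$. \qed

\section{The 3-orbifold at infinity}\label{sec:infinity}

By Theorem \ref{thm:ball}, $\mathcal O=\Omega/\Gamma$ is the 3-sphere, with local group $\mathbb Z_3$ along the link
$$L=\partial C_0\cup\dots\cup\partial C_5 .$$
(Homeomorphic pairs consisting of a smooth 3-manifold and a smooth link are diffeomorphic, so this also determines $\mathcal O$ as a smooth orbifold.)

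\subsection{The link of the six mirrors}

\begin{prop}\label{prop:link}
The link $L$ is $C(6,-2)$.
\end{prop}

\begin{proof}
Write the points of $\mathbb S^3\subset\mathbb C^2$ as $\xi+i\eta$ with $\xi,\eta\in\mathbb R^2$. With $n_j=(\cos\alpha_j,\sin\alpha_j)$, the circle $\partial C_j$ is given by
$$\xi\cdot n_j=1/\sqrt2,\qquad\eta\cdot n_j=0,\qquad|\xi|^2+|\eta|^2=1 .$$
It lies in the unknotted open solid torus $\{\xi\neq0\}$. This solid torus has coordinates $(\alpha,\eta)$, where $\alpha$ is the polar angle of $\xi$ and $|\eta|<1$. The circles $\eta=\mathrm{const}$ bound disjoint disks in the 4-ball, so these coordinates are untwisted. We may therefore draw link diagrams on an annulus, using one component of $\eta$ as the height.

Let $T$ be the full twist of the solid torus which rotates $\eta$ through the angle $\alpha$. We first draw $L_0=T^{-1}(L)$. Substitute
$$\eta=a(\cos\alpha,\sin\alpha)+b(-\sin\alpha,\cos\alpha),\qquad\psi=\alpha-\alpha_j$$
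in the equations above. The $j$-th component of $L_0$ becomes
$$2b^2=\cos2\psi,\qquad a=b\tan\psi,\qquad|\psi|\le\pi/4 .$$
Project to the $(\alpha,b)$-annulus, with height $a$. We get six ovals of width $\pi/2$, with centers $\pi/3$ apart. Only consecutive ovals meet. The crossings on the $j$-th oval are at $\psi=\pm\pi/6$, $b=\pm1/2$, and at each of them the two strands have opposite heights. So the $j$-th oval passes over where $b\psi>0$ and under where $b\psi<0$. This is the alternating diagram of $C(6,0)$.

Now $L=T(L_0)$, and $T$ is isotopic to a full twist supported in a short interval around $\alpha=\alpha_0$. Only the two strands of the $0$-th oval pass through this interval. Once they are straightened, the twist replaces them by
$$(a,b)=\pm\tfrac1{\sqrt2}(-\sin\tau,\cos\tau),$$
where $\tau$ increases from $0$ to $2\pi$ as $\alpha$ crosses the interval. This inserts two half twists. The strand entering with $b>0$ has just passed under, at $(\psi,b)=(-\pi/6,1/2)$. It passes under again at its next crossing, $\tau=\pi/2$. The diagram is not alternating, so $L=C(6,-2)$ by the convention of Subsection \ref{sub:chain}.
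\end{proof}

\subsection{Hyperbolicity}

\begin{prop}\label{prop:hyp}
The orbifold $\mathcal O$ is hyperbolic.
\end{prop}

\begin{proof}
By Theorem \ref{thm:NR}, the exterior $E$ of $L$ is hyperbolic. So $E$ is irreducible, has incompressible boundary and is not Seifert fibered, and every incompressible annulus or torus in $E$ is boundary parallel.

A closed surface transverse to $L$ meets it in an even number of points, each a cone point of order 3. So a closed connected 2-suborbifold with non-negative Euler characteristic is of one of three types.
\begin{itemize}
\item A sphere disjoint from $L$. It bounds a ball in $E$.
\item A sphere with two cone points. It meets $E$ in an annulus with meridional boundary, which is incompressible and hence boundary parallel. So the sphere bounds a ball meeting $L$ in one unknotted arc.
\item A torus disjoint from $L$. Either it compresses in $E$, or it is boundary parallel and compresses along a meridian disk with one cone point.
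\end{itemize}
Thus $\mathcal O$ is irreducible and topologically atoroidal, and Theorem \ref{thm:orbifold} applies.

In a Seifert fibered orbifold, a local rotation of order 3 cannot reverse the fiber through a fixed point, so its axis is a fiber. If $\mathcal O$ were Seifert fibered, then $L$ would be a union of fibers and $E$ would be Seifert fibered. Hence $\mathcal O$ has constant curvature.

The diagram in Proposition \ref{prop:link} shows that $\partial C_1\cup\partial C_3$ is a trivial link. Killing the meridians of the other four components maps the orbifold group $\pi_1(\mathcal O)$ onto $\mathbb Z_3*\mathbb Z_3$. So $\pi_1(\mathcal O)$ is not virtually abelian, and the curvature is negative.
\end{proof}

Theorem \ref{thm:ball} and Propositions \ref{prop:link} and \ref{prop:hyp} together prove Theorem \ref{thm:main}.

\end{document}
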